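# A short proof of strict log-concavity for the complex Monge–Ampère eigenfunction in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u<0$ be the first Dirichlet eigenfunction of the complex Monge–Ampère operator on a bounded, smooth, strictly convex domain in $\mathbb C^2$. We give an elementary proof of the theorem of Zhang and Zhou that $-\log(-u)$ has positive definite real Hessian. Convexity follows from a two-point maximum principle and completing a square. Strictness follows by applying the same convexity statement after a holomorphic shear. The proof does not differentiate the equation, and uses neither a constant rank theorem nor the method of continuity. It also gives an explicit lower bound for the curvature of the level sets.

## 1. Introduction

Let $\Omega\subset\mathbb C^2=\mathbb R^4$ be a bounded smooth domain, and let $\lambda>0$. By a *solution* we mean a plurisubharmonic function $u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ such that
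$$
\det(u_{z_j\bar z_k})=\lambda u^2\ \text{ and }\ u<0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$
On a strongly pseudoconvex domain there is such an eigenfunction; it is unique up to scaling and lies in $C^{1,1}(\overline\Omega)$ [BZ, CLMc]. We will not use these facts. We write $\nabla$ and $D^2$ for the real gradient and the real Hessian.

**Theorem.** *Let $\Omega\subset\mathbb C^2$ be a bounded, smooth, strictly convex domain, and let $\kappa>0$ be the minimum of the principal curvatures of $\partial\Omega$. Let $u$ be a solution and put $v=-\log(-u)$. Then $D^2v$ is positive definite at every point of $\Omega$. Moreover,*
$$
D^2v\ \ge\ \frac{\kappa}{2\sqrt2}\,|\nabla v|\,I\qquad\text{in }\Omega. \tag{2}
$$

The first assertion is the main theorem of Zhang and Zhou [ZZ, Theorem 1.1], whose function $-\log(-u/4)$ differs from $v$ by a constant. As usual in this subject, a *strictly convex* domain is one whose boundary has positive principal curvatures. The first assertion remains true if the term is taken to mean only that $\Omega$ is convex and $\partial\Omega$ contains no segment. This is shown in the appendix, which is not needed for the Theorem.

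### Previous proofs

Zhang and Zhou prove a constant rank theorem for $D^2v$ by long computations, treating ranks two and three separately. They then deform a ball into $\Omega$. This requires an analysis of the radial solution, strict convexity near the boundary, and a priori estimates along the deformation.

Chen, Li and Ma [CLM] give a shorter proof, which covers the complex 2-Hessian operator in every dimension. They use Gårding's theory of hyperbolic polynomials to verify an inverse-convexity condition, apply the constant rank theorem of Bian and Guan [BG], and then carry out the same deformation. For the real 2-Hessian operator, Li, Ma, Qiu and Salani [LMQS] use convex envelopes, again together with hyperbolic polynomials and the Bian–Guan theorem.

### What is new

The main new point is that for (1), *convexity on all strictly convex domains already implies positivity of the Hessian*. The shears $(z_1,z_2)\mapsto(z_1+\frac c2z_2^2,z_2)$ preserve the equation, and for small $c$ they preserve strict convexity of the domain. So $v$ is convex along certain parabolas as well as along lines. This gives (2), and positive definiteness follows at once. To my knowledge (2) is also new. It shows that every regular level set of $u$ has principal curvatures at least $\kappa/(2\sqrt2)$.

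For convexity itself we use Korevaar's two-point function [Ko]. The algebra reduces to Lemma 1, an elementary two-dimensional substitute for the inverse-convexity theorem of [CLM]. Conditions of that type go back to Alvarez, Lasry and Lions [ALL]. A related use of symmetry appears in work of Wu and Zhou [WZ] on the $\sigma_k$-Loewner–Nirenberg problem. They treat critical points by a Möbius transformation, after applying the constant rank theorem at all other points. We do not address the higher-dimensional results of [CLM].

Beyond calculus, the proof uses two textbook facts.

* **Hopf's lemma** [GT, Lemma 3.4]. If $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ is subharmonic and negative in a bounded smooth domain and vanishes on the boundary, then its outer normal derivative is positive.
* **Positive curvature implies convexity** [Kr, §3.1]. A bounded, connected, smooth domain whose boundary has positive principal curvatures is convex. Clearly its boundary contains no segment.

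## 2. Convexity

We write $Q(\xi)=\sum Q_{j\bar k}\xi_j\bar\xi_k$ for a Hermitian form, and $\det Q$ for the determinant of its matrix.

**Lemma 1.** *Let $Q,Q_1,Q_2$ be positive definite Hermitian forms on $\mathbb C^2$ with $\det Q_1=\det Q_2=\lambda$. Let $\ell$ be a complex linear functional, possibly zero. If*
$$
2Q\Big(\frac{\xi+\eta}2\Big)\le Q_1(\xi)+Q_2(\eta)\qquad\text{whenever }\ell(\xi)=\ell(\eta),
$$
*then $\det Q\le\lambda$.*

*Proof.* Choose unitary coordinates in which $\ell(\xi)$ depends only on $\xi_1$. Completing the square gives
$$
Q_j(\xi)=m_j|\xi_1|^2+\frac{\lambda}{m_j}\,|\xi_2-b_j\xi_1|^2\qquad(j=1,2),
$$
with $m_j>0$ and $b_j\in\mathbb C$. Put $m=(m_1+m_2)/2$ and $b=(b_1+b_2)/2$.

The choice $\xi=(1,b_1)$, $\eta=(1,b_2)$ gives $Q(1,b)\le m$. The choice $\xi=(0,m_1)$, $\eta=(0,m_2)$ gives $m^2Q(0,1)\le\lambda m$. The basis $(1,b),(0,1)$ has determinant one, and the determinant of a $2\times2$ Hermitian matrix is at most the product of its diagonal entries. Hence
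$$
\det Q\le Q(1,b)\,Q(0,1)\le\lambda. \qquad\square
$$

For $\varepsilon\ge0$, put $v_\varepsilon=-\log(-u-\varepsilon)$ on the set $\{u<-\varepsilon\}$, so that $v_0=v$. Let $H_\varepsilon$ be the Hermitian form with matrix
$$
(v_\varepsilon)_{z_j\bar z_k}-(v_\varepsilon)_{z_j}(v_\varepsilon)_{\bar z_k}=\frac{u_{z_j\bar z_k}}{-u-\varepsilon}.
$$
By plurisubharmonicity and (1), this form is positive definite with determinant $\lambda u^2/(u+\varepsilon)^2$. Thus
$$
\det H_0=\lambda,\qquad \det H_\varepsilon>\lambda\quad\text{for }\varepsilon>0. \tag{3}
$$

**Proposition 2.** *Let $u$ be a solution on a bounded smooth convex domain $\Omega$ whose boundary contains no segment. Then $v=-\log(-u)$ is convex.*

*Proof.* It suffices to show that
$$
\Phi(x,y)=2v\Big(\frac{x+y}2\Big)-v(x)-v(y)
$$
is nonpositive on $\Omega\times\Omega$.

*Step 1: $\limsup\Phi\le0$ at every boundary point $(x_0,y_0)$ of $\Omega\times\Omega$.*

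If $x_0\ne y_0$, their midpoint lies in $\Omega$. Since $v$ is bounded below and tends to $+\infty$ at $\partial\Omega$, we get $\Phi\to-\infty$.

Suppose $x_0=y_0$, and let $d$ be the distance to $\partial\Omega$. By the mean value theorem along normals, $-u/d$ extends continuously to $\overline\Omega$ with boundary values $\partial_\nu u$. These are positive by Hopf's lemma. So $v=-\log d+h$ with $h\in C(\overline\Omega)$. The function $d$ is concave, being the infimum of the distances to the supporting hyperplanes. Hence $-\log d$ is convex, and
$$
\Phi(x,y)\le 2h\Big(\frac{x+y}2\Big)-h(x)-h(y)\longrightarrow0\qquad\text{as }x,y\to x_0 .
$$

*Step 2: $\Phi$ has no positive value.*

Suppose that $\Phi>2a>0$ at some point. By Step 1, the set $K=\{\Phi\ge a\}$ is compact in $\Omega\times\Omega$. For small $\varepsilon>0$, the function
$$
\Phi_\varepsilon(x,y)=2v_\varepsilon\Big(\frac{x+y}2\Big)-v(x)-v(y)
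$$
is defined near $K$ and satisfies $\Phi\le\Phi_\varepsilon\le\Phi+a$ on $K$. Let $(x,y)$ maximize $\Phi_\varepsilon$ over $K$. Then $\Phi(x,y)>a$, so $(x,y)$ is an interior point of $K$ and a local maximum of $\Phi_\varepsilon$.

Put $p=(x+y)/2$. The first-order conditions are
$$
\nabla v_\varepsilon(p)=\nabla v(x)=\nabla v(y).
$$
Let $\ell(\xi)=\sum v_{z_j}(x)\xi_j$ be the common complex differential, and put $Q=H_\varepsilon(p)$, $Q_1=H_0(x)$, $Q_2=H_0(y)$.

For $\xi,\eta\in\mathbb C^2$, the function $t\mapsto\Phi_\varepsilon(x+t\xi,y+t\eta)$ of $t\in\mathbb C$ has nonpositive Laplacian at $0$. With $\zeta=(\xi+\eta)/2$, this says
$$
2Q(\zeta)+2|\ell(\zeta)|^2\le Q_1(\xi)+|\ell(\xi)|^2+Q_2(\eta)+|\ell(\eta)|^2 .
$$
When $\ell(\xi)=\ell(\eta)$, the terms containing $\ell$ cancel. Lemma 1 gives $\det H_\varepsilon(p)\le\lambda$, which contradicts (3). $\square$

## 3. Proof of the Theorem

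*Step 1: shearing.* Fix a point of $\Omega$ and a vector $\xi$ with $|\xi|^2=2$. Translations and unitary maps preserve the hypotheses, so we may assume that the point is $0$ and that $\xi=(1,1)$. For $c\in\mathbb C$ with $|c|<\kappa$, let
$$
S(z_1,z_2)=\Big(z_1+\frac c2z_2^2,\ z_2\Big).
$$
This is a holomorphic automorphism of $\mathbb C^2$ with Jacobian determinant $1$. Hence $u\circ S$ is a solution of (1) on the bounded smooth domain $S^{-1}(\Omega)$, with the same $\lambda$.

This domain is again strictly convex. Indeed, let $\rho$ be a defining function of $\Omega$ with $|\nabla\rho|=1$ on $\partial\Omega$. If $\zeta\ne0$ is tangent to the boundary of $S^{-1}(\Omega)$, then $\eta=DS\,\zeta\neq0$ is tangent to $\partial\Omega$, and $\eta_2=\zeta_2$. By the chain rule,
$$
D^2(\rho\circ S)(\zeta,\zeta)=D^2\rho(\eta,\eta)+\nabla\rho\cdot(c\zeta_2^2,0)\ \ge\ (\kappa-|c|)\,|\eta|^2>0,
$$
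where the dot is the inner product of $\mathbb R^4$. Proposition 2 therefore applies to $u\circ S$, and $v\circ S$ is convex.

*Step 2: the estimate (2).* In particular, $v(S(t\xi))=v(t+\frac c2t^2,\,t)$ is a convex function of the real variable $t$ near $0$. Its second derivative at $0$ is
$$
D^2v(0)(\xi,\xi)+2\operatorname{Re}\big(c\,v_{z_1}(0)\big)\ge0 .
$$
This holds for every complex $c$ with $|c|<\kappa$, so $D^2v(0)(\xi,\xi)\ge2\kappa|v_{z_1}(0)|$. Exchanging $z_1$ and $z_2$ gives $D^2v(0)(\xi,\xi)\ge2\kappa|v_{z_2}(0)|$. Since $|\nabla v|^2=4|v_{z_1}|^2+4|v_{z_2}|^2$, we obtain
$$
D^2v(0)(\xi,\xi)\ge\frac{\kappa}{\sqrt2}\,|\nabla v(0)|=\frac{\kappa}{2\sqrt2}\,|\nabla v(0)|\,|\xi|^2 .
$$
The point and the direction were arbitrary, so (2) is proved.

*Step 3: positive definiteness.* Fix a unit vector $\xi$, and suppose that $g(x)=D^2v(x)(\xi,\xi)$ vanishes at some $x_0\in\Omega$. Since $g$ is smooth and nonnegative, $g(x)=O(|x-x_0|^2)$. By (2),
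$$
|\nabla v(x)|=O(|x-x_0|^2).
$$
Hence $\nabla v(x_0)=0$ and $D^2v(x_0)=0$. Then $H_0(x_0)=0$, which contradicts $\det H_0=\lambda>0$. The Theorem is proved. $\blacksquare$

## Appendix. Boundaries whose curvature may vanish

This appendix covers the weaker meaning of "strictly convex domain". A shear may then destroy convexity of the domain, so we replace Section 3 by a strong maximum principle for the least eigenvalue of $D^2v$. The method follows the viscosity approach to rank theorems in [BIS, OY].

**Proposition 3.** *Under the hypotheses of Proposition 2, $D^2v$ is positive definite in $\Omega$.*

*Proof.* For a real function $f$, let $[f]$ be the Hermitian matrix $(f_{\bar z_jz_k})$. Then
$$
D^2f(z,w)+D^2f(iz,iw)=4\operatorname{Re}(z^*[f]w). \tag{4}
$$
Put $A=[v]$, $q=(v_{\bar z_1},v_{\bar z_2})^T$ and $H=A-qq^*$. Then $A\ge H>0$ and $\det H=\lambda$. The operator $Lf=\operatorname{tr}(H^{-1}[f])$ is locally uniformly elliptic. Let $\mu$ be the least eigenvalue of $D^2v$. It is continuous, and $\mu\ge0$ by Proposition 2. All constants below are uniform on compact subsets of $\Omega$.

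**Claim.** Near each $x_0\in\Omega$ there is a smooth function $\varphi\ge\mu$ such that, at $x_0$, we have $\varphi=\mu$ and $L\varphi\le C(\varphi+|\nabla\varphi|)$.

Take $x_0=0$. Let $\xi$ be a unit eigenvector of $D^2v(0)$ for $\mu$, and let a prime denote the real derivative in the direction $\xi$. At $0$ we have $\nabla v'=\mu\xi$, so
$$
H'=A'+O(\mu),\qquad H''=A''+O(\mu+|\nabla v''|). \tag{5}
$$
Put $T=H^{-1}H'$. Differentiating $\log\det H=\log\lambda$ gives $\operatorname{tr}T=0$ and $\operatorname{tr}(H^{-1}H'')=\operatorname{tr}T^2$. As $T$ is a trace-free $2\times2$ matrix with real eigenvalues, $T^2=\tau I$ with $\tau\ge0$. Equivalently, $H'H^{-1}H'=\tau H$. Therefore
$$
\operatorname{tr}\big(H^{-1}(H''-2H'A^{-1}H')\big)=2\tau\big(1-\operatorname{tr}(A^{-1}H)\big)\le0. \tag{6}
$$
The inequality holds because $A^{-1}H$ has positive eigenvalues and fixes every vector $w$ with $q^*w=0$.

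Let $M=-A(0)^{-1}A'(0)$ and $g(z)=D^2v(z)(\xi+Mz,\xi+Mz)$. Taylor expansion gives
$$
g(z)=v''(z)+2\mu(0)\,\xi\cdot Mz+2D^2v'(0)(z,Mz)+D^2v(0)(Mz,Mz)+O(|z|^3).
$$
So at $0$ we have $g=\mu$ and $\nabla g=\nabla v''+O(\mu)$. By (4), also
$$
[g]=A''+2(A'M+M^*A')+2M^*AM=A''-2A'A^{-1}A'.
$$
Now (5) and (6) give $Lg\le C(g+|\nabla g|)$ at $0$. The Rayleigh quotient $\varphi=g/|\xi+Mz|^2$ satisfies the same inequality with a larger $C$. This proves the Claim.

We finish with Hopf's barrier argument. At a minimum point of $v-|z|^2$ we have $\mu\ge2$. So if $\mu$ has a zero, there is an open ball $B=B_r(p)\Subset\Omega$ with $\mu>0$ in $B$ and $\mu=0$ at some point of $\partial B$. Put
$$
\psi=\delta\big(e^{-N|z-p|^2}-e^{-Nr^2}\big),\qquad \delta>0 .
$$
For large $N$, we have $L\psi>C(\psi+|\nabla\psi|)$ on the shell $r/2\le|z-p|\le r$. For small $\delta$, the function $\mu-\psi$ is positive off this shell, and it vanishes at a point of $\partial B$. It therefore attains a nonpositive minimum over $\Omega$ at a point $x_0$ of the shell.

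Take $\varphi$ from the Claim at $x_0$. Then $\varphi-\psi$ has a nonpositive local minimum at $x_0$, so at that point
$$
L\psi\le L\varphi\le C(\varphi+|\nabla\varphi|)\le C(\psi+|\nabla\psi|).
$$
This is a contradiction, so $\mu>0$ in $\Omega$. $\square$

## References

[ALL] O. Alvarez, J.-M. Lasry and P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997), 265–288.

[BG] B. Bian and P. Guan, *A microscopic convexity principle for nonlinear partial differential equations*, Invent. Math. 177 (2009), 307–335; and *A structural condition for microscopic convexity principle*, Discrete Contin. Dyn. Syst. 28 (2010), 789–807.

[BIS] P. Bryan, M. N. Ivaki and J. Scheuer, *Constant rank theorems for curvature problems via a viscosity approach*, arXiv:2012.03867.

[BZ] P. Badiane and A. Zeriahi, *The eigenvalue problem for the complex Monge–Ampère operator*, arXiv:2306.03285.

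[CLM] C. Chen, J. Li and X.-N. Ma, *Brunn–Minkowski inequality for the first complex $\sigma_2$-Hessian eigenvalue*, arXiv:2606.25678.

[CLMc] J. Chu, Y. Liu and N. McCleerey, *The eigenvalue problem for the complex Hessian operator on $m$-pseudoconvex manifolds*, arXiv:2402.03098.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ko] N. J. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983), 603–614.

[Kr] S. G. Krantz, *Function Theory of Several Complex Variables*, 2nd ed., AMS Chelsea, 2001.

[LMQS] J. Li, X.-N. Ma, G. Qiu and P. Salani, *A Brunn–Minkowski inequality and convexity for the 2-Hessian eigenvalue in convex domains*, arXiv:2609.09175.

[OY] W. J. Ogden and Y. Yuan, *A constant rank theorem for special Lagrangian equations*, arXiv:2405.18603.

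[WZ] W. Wu and Q. Zhou, *Interior regularity for the $\sigma_k$-Loewner–Nirenberg problem on convex domains*, arXiv:2612.03766.

[ZZ] W. Zhang and Q. Zhou, *The log-concavity of eigenfunction to complex Monge–Ampère operator in $\mathbb C^2$*, arXiv:2505.12817.
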